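\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Brjuno condition and Lindstedt series]{Brjuno condition through Lindstedt series and a short proof of linearization on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative theorem of Chevallier, Lopes Dias, Gaiv\~ao, Marnat and Moshchevitin on the analytic linearization of vector fields on $\Tt^d$ near a Brjuno vector $\omega$. The conjugacy is obtained by summing one formal series, in which the $k$-th Fourier mode of the perturbation has order $|k|$. Convergence follows from a single linear estimate for the terms of order between $N$ and $2N$, and no sequence of coordinate changes is needed. All the constants of the theorem are improved. In particular, the admissible size of the perturbation and the bound on the conjugacy no longer depend on $d$ or $\omega$.
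\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic questions of quasi-periodic dynamics is whether an analytic vector field on the torus $\Tt^d:=\Rr^d/2\pi\Zz^d$, $d\ge2$, that is close to a constant vector $\omega$ becomes equal to $\omega$ in suitable analytic coordinates. The obstacle lies in the small divisors $k\cdot\omega$, $k\in\Zz^d$. Arnold~\cite{Arnold} and Moser~\cite{Moser} overcame it for Diophantine frequencies. It is now known that the weaker condition introduced by Brjuno~\cite{Brjuno} for singular points is enough (see~\cite{Russmann2010,Poschel}).

Throughout the paper $\omega=(\alpha,1)\in\Rr^{d-1}\times\Rr$, the norm $|\cdot|$ is the $\ell_1$-norm, and $\DD:=\{1,2,4,8,\dots\}$. The vector $\omega$ is \emph{Brjuno} if
\[
\sum_{N\in\DD}\frac{\log\Psi(2N)}{N}<\infty,
\qquad\text{where}\quad
\Psi(N):=\max_{0<|k|<N}\frac1{|k\cdot\omega|}.
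\]

Chevallier, Lopes Dias, Gaiv\~ao, Marnat and Moshchevitin~\cite{CLGMM} recently expressed this condition through the orbit of a lattice under a diagonal flow. For $k=(\hat k,k_d)\in\Zz^{d-1}\times\Zz$, the lattice at time $t\ge0$ consists of the vectors $(e^{-t}\hat k,\,e^{(d-1)t}k\cdot\omega)$. In the norm $\max\{|\hat v|,|v_d|\}$, its shortest non-zero vector has length $e^{\Delta(t)-t}$, where
\begin{equation}\label{eq:Delta}
e^{\Delta(t)}=\min_{k\in\Zz^d\setminus\{0\}}\max\bigl\{|\hat k|,\ e^{dt}|k\cdot\omega|\bigr\}.
\end{equation}
Let $0=\tau_0<\tau_1<\cdots$ be the local maximizers of $\Delta(t)-t$, and set
\[
I_\omega:=\int_0^\infty e^{-\Delta(t)}\,dt,
\qquad
B_\omega:=\sum_{n\ge0}e^{-\Delta(\tau_n)}\tau_{n+1}.
\]
It is understood that $B_\omega=\infty$ when there are only finitely many $\tau_n$, which is the case of a rationally dependent $\omega$.

Functions $f\colon\Tt^d\to\Rr^d$ are measured, through their Fourier coefficients, by
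\[
|f|_\rho:=\sum_{k\in\Zz^d}|f_k|e^{\rho|k|},
\qquad
|f|'_\rho:=\sum_{k\in\Zz^d}(1+|k|)|f_k|e^{\rho|k|}.
\]
We write $H^*X:=(DH)^{-1}X\circ H$, and $\rot(X)$ for the rotation set of $X$ (see Section~\ref{sec:prelim}). The main theorem of~\cite{CLGMM} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CLGMM}}]\label{thm:source}
Let $X$ be a real analytic vector field on $\Tt^d$, let $\rho>0$, and put $g:=2\cdot5^{d-1}+1$. Suppose that
\begin{enumerate}
\item $\omega\in\rot(X)$,
\item $r:=\rho-\bigl(1+8g\log(2^{10}|\omega|)+6dB_\omega\bigr)>0$,
\item $|X-\omega|'_\rho\le\frac1{496|\omega|}$.
\end{enumerate}
Then $H^*X=\omega$ for a real analytic diffeomorphism $H$ of $\Tt^d$ with
\[
|H-\id|_r\le22g\,|X-\omega|'_\rho.
\]
\end{theorem}

The purpose of this paper is to prove this theorem by an elementary argument. The argument gives a stronger statement.

\begin{theorem}\label{thm:main}
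Let $X$ be a real analytic vector field on $\Tt^d$ and let $\rho>0$. Suppose that
\begin{enumerate}
\item $\omega\in\rot(X)$,
\item $r:=\rho-(6+4dI_\omega)>0$,
\item $|X-\omega|_\rho\le\frac13$.
\end{enumerate}
Then $H^*X=\omega$ for a real analytic diffeomorphism $H$ of $\Tt^d$ with
\[
|H-\id|'_r\le|X-\omega|_\rho.
\]
\end{theorem}

The idea is as follows. Multiply the $k$-th Fourier mode of $X-\omega$ by $z^{|k|}$, and solve the conjugacy equation, up to an additive constant, in powers of $z$. The coefficient of $z^n$ in this Lindstedt series is a trigonometric polynomial of degree at most $n$. We show that if the terms of order less than $N$ have total size at most $1/3$, then those of order $N\le n<2N$ have total size at most $3\Psi(2N)|X-\omega|_\rho$ (Lemma~\ref{lem:doubling}). The latter terms are divisible by $z^N$, so the factor $\Psi(2N)$ is absorbed by a loss of analyticity of about $N^{-1}\log\Psi(2N)$. These losses add up to the Brjuno sum. We then put $z=1$, and the hypothesis on the rotation set forces the additive constant to vanish.

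This should be compared with the existing proofs. In~\cite{CLGMM}, the modes outside a resonant cone are removed by a homotopy method in a Banach space. The operation is repeated along a sequence of cones, and the resulting infinite composition is shown to converge with the help of the exponential growth of best approximations. The shortest earlier proof that we know of a result of this type is P\"oschel's version~\cite{Poschel} of R\"ussmann's slowly converging scheme~\cite{Russmann2010}. It also composes infinitely many transformations, both of the torus and of the frequency parameter. It relies on a special splitting of the perturbation, estimates for Lie brackets and Lie series, an inverse function lemma and a compactness argument. Bounemoura and Fischler~\cite{BF} iterate an averaging step based on rational approximations. Finally, the direct proofs of convergence of Lindstedt series~\cite{Eliasson,CF,Gentile} expand the coefficients over trees and exhibit cancellations between them.

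In the proof below the vector field and the frequency stay fixed. There are no Cauchy estimates, quadratic remainders or compositions to control, and no trees. The induction carries one inequality, and the arithmetic reduces to one exchange of a sum with an integral.

The ingredients have a history. Doubling the order of a formal series, and paying for the divisors with an $N$-th root in the radius, is Brjuno's method for singular points~\cite{Brjuno}; see Bernard~\cite{Bernard} for an exposition. Writing a correction as the derivative of the approximate conjugacy applied to a new unknown is a classical device of KAM theory~\cite{Russmann1972,Zehnder,Llave}. The closest precedent for Lemma~\ref{lem:doubling} is the work of Bustamante and de la Llave~\cite{BL}, who apply this device to the orders between $N$ and $2N$ of a Lindstedt series to get Gevrey bounds for weakly dissipative maps. Ordering a perturbation by Fourier degree goes back to Poincar\'e and is used by Giorgilli and Locatelli~\cite{GL}. The additive constant is the modifying term of Arnold and Moser, and its removal by means of the rotation vector is also classical (cf.~\cite{Herman}). Our contribution is to combine these ideas into an a priori bound on the formal solution, which is linear in the perturbation and is all that the theorem requires.

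We do not claim that the coefficient $4d$ is optimal. For germs in one complex variable, Gaiv\~ao and Morgadinho~\cite{GM} have adapted the scheme of~\cite{CLGMM} to reach the sharp coefficient of the Brjuno function.

\medskip

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dioph} compares the Brjuno sum with $I_\omega$ and $B_\omega$. Section~\ref{sec:lin} proves the two theorems. The appendix, which is not used elsewhere, recovers the characterization of Brjuno vectors given in~\cite{CLGMM}. No result of the papers cited above is assumed.

\section{Preliminaries}\label{sec:prelim}

For $u,v\in\Cc^d$ we write $u\cdot v:=\sum_iu_iv_i$, so that $|u\cdot v|\le|u|\,|v|$. Matrices carry the operator norm induced by $|\cdot|$. For a function $f$ of $x\in\Tt^d$, we denote by $\Ee f$ its mean and by $Df$ its derivative in $x$, and we set $\partial_\omega f:=Df\,\omega$. Thus $\partial_\omega$ multiplies the $k$-th Fourier coefficient by $ik\cdot\omega$. The vector $\omega$ is \emph{rationally independent} if $k\cdot\omega\ne0$ for all $k\in\Zz^d\setminus\{0\}$. We put $\log^+:=\max\{\log,0\}$.

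Functions on $\Tt^d$ are identified with periodic functions on $\Rr^d$. The \emph{rotation set} $\rot(X)$ consists of all limits
\[
\lim_{n\to\infty}\frac{x_n(t_n)-x_n(0)}{t_n},
\]
where $t_n\to+\infty$ and each $x_n\colon\Rr\to\Rr^d$ solves $\dot x=X(x)$.

\section{Diophantine approximations}\label{sec:dioph}

The next lemma contains all the arithmetic that we need. Note that $\Psi(2N)\ge1$ for $N\ge1$, as one sees by taking $k=(0,\dots,0,1)$.

\begin{lemma}\label{lem:arith}
We have $I_\omega\le B_\omega$. If $I_\omega<\infty$, then $\omega$ is rationally independent and
\[
\sum_{N\in\DD}\frac{\log\bigl(2N\Psi(2N)\bigr)}{N}\le4dI_\omega.
\]
\end{lemma}

\begin{proof}
For the first claim we may assume that the sequence $(\tau_n)$ is infinite. On a bounded interval only finitely many $k$ compete in~\eqref{eq:Delta}, so $\tau_n\to\infty$. Since $\Delta$ is non-decreasing,
\[
I_\omega\le\sum_{n\ge0}e^{-\Delta(\tau_n)}(\tau_{n+1}-\tau_n)\le B_\omega.
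\]

If $k\cdot\omega=0$ for some $k\ne0$, then $\Delta$ is bounded above and $I_\omega=\infty$. Otherwise, let $t_N:=\frac1d\log(2N\Psi(2N))$. Inserting in~\eqref{eq:Delta} a vector $k$ that realizes $\Psi(2N)$ gives $e^{\Delta(t)}\le2N$ for $0\le t\le t_N$. Hence, with $N$ running over $\DD$,
\[
\sum_N\frac{t_N}N
=\int_0^\infty\sum_{N\colon t_N\ge t}\frac1N\,dt
\le\int_0^\infty\sum_{N\colon 2N\ge e^{\Delta(t)}}\frac1N\,dt
\le\int_0^\infty4e^{-\Delta(t)}\,dt.\qedhere
\]
\end{proof}

\section{Linearization}\label{sec:lin}

Until Section~\ref{sec:proofs} we assume that $\omega$ is rationally independent and that
\[
X=\omega+f,\qquad\eps:=|f|_\rho\in(0,\infty).
\]

\subsection{Spaces of formal series}

Let $\Ss$ be the set of formal power series
\[
v=\sum_{n\ge0}v_n(x)z^n,
\qquad
v_n(x)=\sum_{|k|\le n}v_{n,k}e^{ik\cdot x},
\]
with scalar, vector or matrix coefficients. We write $v=O(z^N)$ if $v_n=0$ for $n<N$. The operators $D$, $\partial_\omega$ and $\Ee$ act on each $v_n$. The set $\Ss$ is stable under these operators and under products. If $v=O(z)$, then the exponential and geometric series in $v$ also belong to $\Ss$.

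For scalar or vector series and $s\in\Rr$, define the possibly infinite norms
\[
\|v\|_s:=\sum_{n,k}|v_{n,k}|e^{sn},
\qquad
\|v\|'_s:=\sum_{n,k}(1+n)|v_{n,k}|e^{sn}.
\]
They are non-decreasing in $s$, and deleting terms does not increase them. Multiplying out shows that $\|\cdot\|_s$ is submultiplicative and, because $|k|\le n$, that
\begin{equation}\label{eq:product}
\|Dv\,w\|_s\le\|v\|'_s\,\|w\|_s.
\end{equation}

For a vector series $v=O(z)$ in $\Ss$, set
\[
F(v):=\sum_{k\in\Zz^d}f_k\,z^{|k|}e^{ik\cdot x}e^{ik\cdot v}\in\Ss.
\]
Formally, its value at $z=1$ is $f\circ(\id+v)$. Since $\|z^{|k|}e^{ik\cdot x}\|_s=e^{s|k|}$ and $\|e^{ik\cdot v}\|_s\le e^{|k|\,\|v\|_s}$, we have
\begin{equation}\label{eq:F}
\|F(v)\|_s\le\eps\qquad\text{whenever}\quad s+\|v\|_s\le\rho.
\end{equation}

\subsection{The formal solution}

\begin{lemma}\label{lem:formal}
There are vector series $u,\lambda\in\Ss$, with real-valued coefficients $u_n$ and $\lambda_n$, such that $u=O(z)$, $\Ee u=0$, $\lambda$ does not depend on $x$, and
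\begin{equation}\label{eq:conj}
\partial_\omega u+\lambda=F(u).
\end{equation}
\end{lemma}

\begin{proof}
Take $u_0=0$ and $\lambda_0=f_0$, and let $n\ge1$. Every term of $F$ with $k\ne0$ contains a factor $z$, so the coefficient $F(u)_n$ depends only on $u_0,\dots,u_{n-1}$. It is a trigonometric polynomial of degree at most $n$, and it is real because $f_{-k}=\overline{f_k}$. Let $\lambda_n$ be its mean, and put $u_{n,0}:=0$ and $u_{n,k}:=F(u)_{n,k}/(ik\cdot\omega)$ for $k\ne0$.
\end{proof}

From now on $u$ and $\lambda$ denote these series, and $U_N:=\sum_{n<N}u_nz^n$.

\subsection{The doubling estimate}

\begin{lemma}\label{lem:doubling}
Let $N\ge1$. If $\|U_N\|'_s\le\frac13$ and $s+\|U_N\|_s\le\rho$, then
\[
\|U_{2N}-U_N\|_s\le3\Psi(2N)\,\eps.
\]
\end{lemma}

\begin{proof}
Write $U=U_N$. Let $\equiv$ denote equality up to $O(z^{2N})$, and let $P$ be the projection that keeps the orders $N\le n<2N$. Thus $U_{2N}-U_N=Pu$. Since $DU=O(z)$, the matrix $I+DU$ is invertible in $\Ss$. Define
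\[
w:=P\bigl[(I+DU)^{-1}(u-U)\bigr].
\]
This is a finite sum, so its norms are finite. As $u-U=O(z^N)$, we have
\begin{equation}\label{eq:w}
u\equiv U+(I+DU)w.
\end{equation}

We substitute~\eqref{eq:w} in~\eqref{eq:conj}. Terms quadratic in $w$ are $O(z^{2N})$, so
\[
e^{ik\cdot(x+u)}\equiv e^{ik\cdot(x+U)}\bigl(1+ik\cdot(I+DU)w\bigr)
=e^{ik\cdot(x+U)}+D\bigl[e^{ik\cdot(x+U)}\bigr]w.
\]
This and the Leibniz rule give
\begin{align*}
F(u)&\equiv F(U)+D[F(U)]\,w,\\
\partial_\omega u&\equiv\partial_\omega U+D[\partial_\omega U]\,w+(I+DU)\,\partial_\omega w.
\end{align*}
With $E:=F(U)-\partial_\omega U$, equation~\eqref{eq:conj} therefore yields
\[
(I+DU)\,\partial_\omega w+\lambda\equiv E+DE\,w.
\]
In particular $E=\lambda+O(z^N)$. Since $D\lambda=0$, it follows that $DE=O(z^N)$, and so $DE\,w\equiv0$. We are left with
\begin{equation}\label{eq:key}
\partial_\omega w\equiv F(U)-DU\,\partial_\omega w-\partial_\omega U-\lambda.
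\end{equation}

In~\eqref{eq:key}, keep only the terms with $N\le n<2N$ and $k\ne0$. This removes $\partial_\omega U$ and $\lambda$, and leaves the left-hand side unchanged. By~\eqref{eq:F} and~\eqref{eq:product},
\[
\|\partial_\omega w\|_s\le\eps+\tfrac13\|\partial_\omega w\|_s,
\qquad\text{that is,}\qquad
\|\partial_\omega w\|_s\le\tfrac32\eps.
\]
All the modes of $w$ satisfy $|k|<2N$, hence $\|w-\Ee w\|_s\le\frac32\Psi(2N)\eps$.

Finally, \eqref{eq:w} gives $Pu=w+P(DU\,w)$, and the last term has norm at most $\frac13\|w\|_s$. Since $Pu$ has zero mean, $\|\Ee w\|_s\le\frac13\|w\|_s$. Therefore $\|w\|_s\le\frac94\Psi(2N)\eps$, and $\|Pu\|_s\le\frac43\|w\|_s\le3\Psi(2N)\eps$.
\end{proof}

\subsection{Convergence of the series}

\begin{proposition}\label{prop:conv}
Let $0<\eta\le\frac13$, and suppose that
\[
R:=\rho-\eta-\sum_{N\in\DD}\sigma_N>0,
\qquad\text{where}\quad
\sigma_N:=\frac1N\log^+\frac{12N^2\Psi(2N)\,\eps}{\eta}.
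\]
Then there are $c\in\Rr^d$ and a real analytic diffeomorphism $H$ of $\Tt^d$ such that
\begin{equation}\label{eq:modified}
X\circ H=DH\,\omega+c
\qquad\text{and}\qquad
|H-\id|'_R\le\eta.
\end{equation}
\end{proposition}

\begin{proof}
Set $s_1:=\rho-\eta$ and $s_{2N}:=s_N-\sigma_N$ for $N\in\DD$. We claim that
\begin{equation}\label{eq:induction}
\|U_N\|'_{s_N}\le\eta-\frac\eta N,\qquad N\in\DD.
\end{equation}
This is true for $U_1=0$. If it holds for $N$, then Lemma~\ref{lem:doubling} applies with $s=s_N$. As $U_{2N}-U_N$ contains only the orders $N\le n<2N$,
\[
\|U_{2N}-U_N\|'_{s_{2N}}
\le2Ne^{-N\sigma_N}\|U_{2N}-U_N\|_{s_N}
\le6N\Psi(2N)\,\eps\,e^{-N\sigma_N}
\le\frac\eta{2N}.
\]
This proves~\eqref{eq:induction} for $2N$. Since $s_N\ge R$, letting $N\to\infty$ gives $\|u\|'_R\le\eta$. By~\eqref{eq:F}, the series $\lambda=\Ee F(u)$ satisfies $\|\lambda\|_R\le\eps$.

Because $R>0$, the series $u$, $Du$ and $\lambda$ converge absolutely and uniformly in $x\in\Tt^d$ at $z=1$. So does the full expansion of $F(u)$, by the estimate leading to~\eqref{eq:F}. Put $h:=u|_{z=1}$, $c:=\lambda|_{z=1}$ and $H:=\id+h$. Then~\eqref{eq:conj} becomes $Dh\,\omega+c=f\circ H$, and $|k|\le n$ gives $|h|'_R\le\|u\|'_R$. This is~\eqref{eq:modified}.

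Lastly, $|Dh|\le\frac13$ everywhere. Hence $H$ is a bijection of $\Rr^d$ by the contraction principle, and its inverse is analytic by the inverse function theorem. It commutes with the translations in $2\pi\Zz^d$, so it defines a diffeomorphism of $\Tt^d$.
\end{proof}

\subsection{Rotation set and the modifying term}

\begin{lemma}\label{lem:rot}
In Proposition~\ref{prop:conv}, if $\omega\in\rot(X)$, then $c=0$ and $H^*X=\omega$.
\end{lemma}

\begin{proof}
We have $H^*X=\omega+(DH)^{-1}c$, and $|(DH)^{-1}-I|\le\frac12$ because $|DH-I|\le\frac13$. If $\dot x=X(x)$, then $y:=H^{-1}(x)$ solves $\dot y=H^*X(y)$, so that $|\dot y-\omega-c|\le\frac12|c|$. Moreover $|x-y|\le\eta$ at all times. Thus
\[
\Bigl|\frac{x(t)-x(0)}t-\omega-c\Bigr|\le\frac{|c|}2+\frac{2\eta}t,\qquad t>0,
\]
for every solution $x$. If $\omega\in\rot(X)$, passing to the limit gives $|c|\le\frac12|c|$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:source} and~\ref{thm:main}}\label{sec:proofs}

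\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hypothesis (2) implies $I_\omega<\infty$, so $\omega$ is rationally independent by Lemma~\ref{lem:arith}. If $X=\omega$, take $H=\id$. Otherwise choose $\eta:=\eps=|X-\omega|_\rho\le\frac13$. By Lemma~\ref{lem:arith},
\[
\sum_{N\in\DD}\sigma_N
=\sum_{N\in\DD}\frac{\log(6N)}N+\sum_{N\in\DD}\frac{\log\bigl(2N\Psi(2N)\bigr)}N
\le2\log12+4dI_\omega.
\]
As $\frac13+2\log12<6$, we get $R>r>0$. Proposition~\ref{prop:conv} and Lemma~\ref{lem:rot} now give $H^*X=\omega$ and $|H-\id|'_r\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Since $|\omega|\ge1$ and $I_\omega\le B_\omega$, we have
\[
6+4dI_\omega\le1+8g\log(2^{10}|\omega|)+6dB_\omega
\qquad\text{and}\qquad
|X-\omega|_\rho\le|X-\omega|'_\rho\le\tfrac13.
\]
Hence Theorem~\ref{thm:main} applies, with a width at least as large as the $r$ of Theorem~\ref{thm:source}. It gives $H^*X=\omega$ and $|H-\id|_r\le|X-\omega|_\rho\le22g\,|X-\omega|'_\rho$.
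\end{proof}

\begin{remark}
Narrow strips are covered as well. Let $\omega$ be Brjuno, let $\rho>0$ be arbitrary, and fix $\eta=\min\{\frac13,\frac\rho2\}$. By dominated convergence, $\sum_N\sigma_N\to0$ as $\eps\to0$. So Proposition~\ref{prop:conv} and Lemma~\ref{lem:rot} apply to every sufficiently small perturbation, which is the classical form of the theorem.
\end{remark}

\appendix

\section{Equivalent forms of Brjuno's condition}

Lemma~\ref{lem:arith} also leads quickly to the arithmetic characterization in~\cite{CLGMM}. For a rationally independent $\omega$, let $(p_n)_{n\ge0}$ be the best approximation vectors of the linear form $\omega$, with signs chosen so that $\theta_n:=p_n\cdot\omega>0$, and let $q_n:=|\hat p_n|$. By their definition, $1=q_0<q_1<\cdots$, $\frac12>\theta_0>\theta_1>\cdots$, and
\begin{equation}\label{eq:best}
|k\cdot\omega|\ge\theta_n\qquad\text{for all }k\in\Zz^d\setminus\{0\}\text{ with }|\hat k|<q_{n+1}.
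\end{equation}
Set $L_\omega:=\sum_{n\ge0}q_n^{-1}\log(1/\theta_n)$, and $L_\omega:=\infty$ if $\omega$ is rationally dependent.

\begin{proposition}[{\cite[Theorem 1.1]{CLGMM}}]
Each of the conditions $I_\omega<\infty$, $B_\omega<\infty$ and $L_\omega<\infty$ is equivalent to $\omega$ being Brjuno.
\end{proposition}

\begin{proof}
All four conditions fail for a rationally dependent $\omega$, so we exclude this case. By Lemma~\ref{lem:arith}, $B_\omega<\infty$ implies $I_\omega<\infty$, which implies that $\omega$ is Brjuno. The two remaining implications follow the lines of~\cite{CLGMM}.

Suppose that $\omega$ is Brjuno. For $m<n$ we have $0<(p_m-p_n)\cdot\omega<\theta_m$, so $|\hat p_m-\hat p_n|>q_m$ by~\eqref{eq:best}. Hence the vectors $\hat p_n$ with $N\le q_n<2N$ are the centres of disjoint balls of radius $N/2$ inside a ball of radius $5N/2$ in $\Rr^{d-1}$. There are at most $5^{d-1}$ of them. For these indices $|p_n|\le|\omega|q_n+\frac12<2CN$, where $C\in\DD$ is chosen with $C\ge2|\omega|$. Therefore
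\[
L_\omega\le5^{d-1}\sum_{N\in\DD}\frac{\log\Psi(2CN)}N<\infty.
\]

Suppose now that $L_\omega<\infty$. By~\eqref{eq:best}, $e^{\Delta(t)}=\min_n\max\{q_n,e^{dt}\theta_n\}$ for $t\ge0$. The minimum passes from the index $n$ to $n+1$ when $e^{dt}\theta_n=q_{n+1}$, and these are the times at which the slope of $\Delta$ drops from $d$ to $0$. Thus $d\tau_{n+1}=\log(q_{n+1}/\theta_n)$ and $e^{\Delta(\tau_n)}=q_n$. Dirichlet's theorem provides integers $0<m<q_{n+1}$ and $l$ with $|m\alpha_1+l|\le1/q_{n+1}$, so $q_{n+1}\le1/\theta_n$ by~\eqref{eq:best}. We conclude that $B_\omega\le\frac2dL_\omega<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, \emph{Small denominators. I. Mapping the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem{Bernard}
P.~Bernard, \emph{The Siegel--Bruno linearization theorem}, Regul. Chaotic Dyn. \textbf{28} (2023), 756--762.

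\bibitem{BF}
A.~Bounemoura and S.~Fischler, \emph{A Diophantine duality applied to the KAM and Nekhoroshev theorems}, Math. Z. \textbf{275} (2013), 1135--1167.

\bibitem{Brjuno}
A.~D. Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288.

\bibitem{BL}
A.~P. Bustamante and R.~de~la Llave, \emph{Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems}, arXiv:2010.06006 (2020).

\bibitem{CLGMM}
N.~Chevallier, J.~Lopes Dias, J.~P. Gaiv\~ao, A.~Marnat and N.~Moshchevitin, \emph{Brjuno condition through best approximations and the linearization problem}, arXiv:2607.25610 (2026).

\bibitem{CF}
L.~Chierchia and C.~Falcolini, \emph{A direct proof of a theorem by Kolmogorov in Hamiltonian systems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 541--593.

\bibitem{Eliasson}
L.~H. Eliasson, \emph{Absolutely convergent series expansions for quasi periodic motions}, Math. Phys. Electron. J. \textbf{2} (1996), Paper 4.

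\bibitem{GM}
J.~P. Gaiv\~ao and T.~Morgadinho, \emph{A KAM-type proof of the Siegel--Brjuno linearization theorem in ultradifferentiable classes}, arXiv:2612.15299 (2026).

\bibitem{Gentile}
G.~Gentile, \emph{Quasi-periodic motions in dynamical systems. Review of a renormalisation group approach}, arXiv:0910.0755 (2009).

\bibitem{GL}
A.~Giorgilli and U.~Locatelli, \emph{Kolmogorov theorem and classical perturbation theory}, Z. Angew. Math. Phys. \textbf{48} (1997), 220--261.

\bibitem{Herman}
M.~R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

\bibitem{Llave}
R.~de~la Llave, \emph{A tutorial on KAM theory}, Proc. Sympos. Pure Math. \textbf{69}, Amer. Math. Soc., 2001, 175--292.

\bibitem{Moser}
J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.

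\bibitem{Poschel}
J.~P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23; arXiv:0909.1015.

\bibitem{Russmann1972}
H.~R\"ussmann, \emph{Kleine Nenner. II. Bemerkungen zur Newtonschen Methode}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 1--10.

\bibitem{Russmann2010}
H.~R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 683--718.

\bibitem{Zehnder}
E.~Zehnder, \emph{A simple proof of a generalization of a theorem by C.~L. Siegel}, Lecture Notes in Math. \textbf{597}, Springer, 1977, 855--866.

\end{thebibliography}

\end{document}
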